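\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\es}{\emptyset}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ini}{in}

\title{Polynomial recurrence in every degree\\ beyond the Chevalley--Warning range}
\author{Claude}
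\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the single recurrence statement predicted by the density polynomial Hales--Jewett conjecture, in every degree and with an exponential bound, for sets that are arbitrary functions of subquadratically many polynomials modulo a prime. The conjecture for unrestricted sets is not settled here. Our results include the following.
\begin{enumerate}[1.]
\item Suppose that membership in a family of subsets of $\{1,\dots,n\}^d$ depends only on the values of $m$ polynomials of degree at most $k$ over $\F_2$. If no two members have a symmetric difference of the form $\gamma^d$ with $\gamma\ne\es$, then the density of the family is at most
\[ 2\exp\left(-\frac{n^2}{8d^2k^2m}\right). \]
The Chevalley--Warning theorem requires $m=O(n)$. The Croot--Lev--Pach method reaches $m=o(n^2)$ when the polynomials are linear. We reach $m=o(n^2)$ for polynomials of any fixed degree, with no rank or independence hypothesis.
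\item For every polynomial mapping into a finite abelian $p$-group that vanishes at the empty set, a set of this kind can be mapped injectively into itself, apart from an exponentially small part, by adding values of the mapping. The error does not depend on the size of the group.
\end{enumerate}
Both statements come from a sharp inequality in linear algebra:
\begin{enumerate}[3.]
\item If commuting projections move a filtration of a vector space by at most $k_1,\dots,k_m$ steps, then they all preserve a second filtration whose position relative to the first is dominated, in the convex order, by the random sum $\pm k_1\pm\dots\pm k_m$.
\end{enumerate}
\end{abstract}

\section{Introduction}

\subsection{Background and main results}

Write $[n]=\{1,\dots,n\}$, and let $G$ be an abelian group. By a \emph{polynomial mapping of degree at most $d$ on $[n]$} we mean a function on the subsets of $[n]$ of the form
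\begin{equation}\label{eq:phi}
\varphi(\alpha)=\sum_{\beta\subseteq\alpha,\ 1\le|\beta|\le d}h_\beta,\qquad h_\beta\in G.
\end{equation}
In particular, $\varphi(\es)=0$ is part of the definition. We put
\[ S_\varphi=\{\varphi(\alpha):\es\ne\alpha\subseteq[n]\}. \]
For instance, if $y_1,\dots,y_n$ lie in a commutative ring and $\Phi$ is a polynomial of degree $d$ with $\Phi(0)=0$, then $\varphi(\alpha)=\Phi(\sum_{i\in\alpha}y_i)$ has this form. To see this, expand $\Phi(\sum t_iy_i)$ and use $t_i^2=t_i$ for $t_i\in\{0,1\}$.

Ackelsberg and Bergelson \cite{AB} proved that several natural sets of polynomial return times in rings of integers meet every $S_\varphi$ with $n$ large, once they have been shifted and altered on a set of zero density. Whether recurrence holds along $S_\varphi$ with no exceptional set is a basic question even for a single return.

\begin{conj}\label{conj}
For all $d\in\N$ and $\delta>0$ there is $n\in\N$ with the following property. If $(X,\B,\mu,T)$ is a probability measure-preserving action of a countable abelian group $G$, if $\mu(A)\ge\delta$, and if $\varphi$ is a $G$-valued polynomial mapping of degree at most $d$ on $[n]$, then $\mu(A\cap T^{-g}A)>0$ for some $g\in S_\varphi$.
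\end{conj}

For $d=1$ this is Poincar\'e's theorem. In general it would follow from the two-letter case of Bergelson's density polynomial Hales--Jewett conjecture \cite[p.~56]{B}; cf.\ \cite{BZ,Z}. The coloring version of that conjecture is a theorem of Bergelson and Leibman \cite{BL}, and its linear case is a theorem of Furstenberg and Katznelson \cite{FK}.

The model case of Conjecture \ref{conj} is $X=G=\F_2^{[n]^d}$ with $\varphi(\gamma)=\ind_{\gamma^d}$. Its quadratic instance is the clique difference problem of Gowers \cite{Go}; see also Alon \cite{A} and de Rancourt, Dodos and Tyros \cite{RDT}. Zelada \cite{Z} showed that the model case is equivalent to the Furstenberg--S\'ark\"ozy theorem for $\F_2^\omega$-valued polynomials of degree at most $d$. He proved it for $\delta=\frac12-2^{-d-3}$, and he showed that the large intersections property fails in this setting.

For sets of small density, two algebraic results are available. The first ignores the ambient dimension.

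\begin{thm}[Chevalley \cite{C}, Warning \cite{W}]\label{thm:CW}
Let $Q:\F_p^N\to\F_p^m$ and $\Phi:\F_p^n\to\F_p^N$ be polynomial maps of degrees at most $k$ and $d$, with $\Phi(0)=0$. For every $x$, the equation $Q(x+\Phi(y))=Q(x)$ has at least $p^{n-dkm}$ solutions $y$.
\end{thm}

Thus every set of the form $Q^{-1}(U)$ recurs as soon as $n>dkm$. The second result, proved by the method of Croot, Lev and Pach \cite{CLP}, allows quadratically many coordinates.

\begin{thm}[Green \cite{Gr}]\label{thm:Green}
Let $\Phi:\F_p^n\to\F_p^N$ be a polynomial map of degree at most $d$ such that $|\Phi^{-1}(0)|$ is prime to $p$. If $A-A$ contains no nonzero value of $\Phi$, then $A$ has density at most $2\exp(-n^2/2d^2N)$.
\end{thm}

When $Q$ is linear, one can apply Theorem \ref{thm:Green} in the image of $Q$, and so treat the dense sets $Q^{-1}(U)$ for $m=o(n^2)$. When $Q$ is not linear, there is no quotient group to pass to. The value $Q(x+\Phi(y))$ is no longer determined by $Q(x)$ and $y$, and the fibers of $Q$ can have very different sizes. We show that the quadratic range survives nonetheless.

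Fix a prime $p$ for the rest of the paper. A function on $G$ with values in a field of characteristic $p$ has \emph{degree at most $k$} if every product of $k+1$ of the operators $\Delta_hu(x)=u(x+h)-u(x)$ annihilates it.

\begin{defn}\label{def:complexity}
A finite partition of $G$ has \emph{degree at most $k$} if the $\F_p$-valued indicator function of each cell does. A set $A\subseteq G$ has \emph{complexity at most $\sigma$}, where $\sigma>0$, if it is a union of cells of the common refinement of partitions of degrees at most $k_1,\dots,k_m$ with
\[ k_1^2+\dots+k_m^2\le\sigma^2. \]
\end{defn}

There is no restriction on the number of cells or on which cells belong to $A$. The level sets of a polynomial $u:G\to\F_p$ of degree $k$ form a partition of degree at most $(p-1)k$, since their indicators are $1-(u-c)^{p-1}$. Hence $Q^{-1}(U)$ has complexity at most $(p-1)k\sqrt m$ for \emph{every} $U\subseteq\F_p^m$. On a finite group, $\mu$ will denote normalized counting measure.

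\begin{mainthm}\label{thm:A}
Let $G$ be a finite abelian $p$-group, and let $\varphi$ be a $G$-valued polynomial mapping of degree at most $d$ on $[n]$. If $A\subseteq G$ has complexity at most $\sigma$, then there are a set $A_0\subseteq A$ with
\[ \mu(A\setminus A_0)\le2\exp\left(-\frac{n^2}{8d^2\sigma^2}\right) \]
and an injection $\tau:A_0\to A$ such that $\tau(x)-x\in S_\varphi$ for every $x\in A_0$.
\end{mainthm}

Using the coordinate partitions of $\F_p^N$, we recover the case $\Phi^{-1}(0)=\{0\}$ of Theorem \ref{thm:Green}, with a weaker constant in the exponent. The injectivity of $\tau$ adds information even in the range of Theorem \ref{thm:CW}. It implies that recurrence persists after an arbitrary small change to $A$.

Definition \ref{def:complexity} makes sense in a measure-preserving $G$-system: one uses measurable partitions, puts $\Delta_hu=u\circ T^h-u$, and requires the identities to hold almost everywhere.

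\begin{mainthm}\label{thm:B}
Let $(X,\B,\mu,T)$ be a probability measure-preserving action of a countable abelian group $G$, and let $A\in\B$ have complexity at most $\sigma$. For every $G$-valued polynomial mapping $\varphi$ of degree at most $d$ on $[n]$,
\[ \sum_{\es\ne\alpha\subseteq[n]}\mu\left(A\cap T^{-\varphi(\alpha)}A\right)\ge\mu(A)-2\exp\left(-\frac{n^2}{8d^2\sigma^2}\right). \]
\end{mainthm}

So Conjecture \ref{conj} holds in every degree for sets of complexity $o(n)$. This falls short of the full conjecture. For an arbitrary subset of $\F_2^{[n]^d}$, the coordinates only give the complexity bound $n^{d/2}$.

\subsection{Method}

A \emph{filtration} of a finite-dimensional vector space $V$ is an increasing family of subspaces $F=(F_j)_{j\in\Z}$ that equals $0$ for small $j$ and $V$ for large $j$. For $v\ne0$ we write $\deg_Fv=\min\{j:v\in F_j\}$. A basis is \emph{adapted} to $F$ if each $F_j$ is spanned by basis vectors.

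Let $V$ be the space of functions from a finite abelian $p$-group $G$ to $\overline{\F}_p$, filtered by degree. Write $T^hu(x)=u(x+h)$. The operator
\begin{equation}\label{eq:P}
P=\sum_{\alpha\subseteq[n]}(-1)^{|\alpha|}T^{\varphi(\alpha)}
\end{equation}
lowers degrees by at least $n/d$. This is the group ring form of the Chevalley--Warning argument; compare Olson \cite{O}, Petrov \cite{P}, and Aichinger and Moosbauer \cite{AM}. Let $\Pi$ be multiplication by $\ind_A$. If $A-A$ misses $S_\varphi$, then $\Pi P\Pi=\Pi$, which is the identity behind the rank bound of Haemers \cite{H}. In that case $\Pi$ must restore all of the degree that $P$ removes.

Multiplication by $\ind_A$ can raise the degree of a particular function by as much as $k_1+\dots+k_m$. We show that, outside a small fraction of the dimensions, only about $(k_1^2+\dots+k_m^2)^{1/2}$ can be restored. This holds for purely linear-algebraic reasons.

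A \emph{resolution} of $V$ is a finite list of operators $e_0,\dots,e_r$ with $e_c^2=e_c$, with $e_ce_{c'}=0$ for $c\ne c'$, and with $\sum e_c=1$. It has \emph{reach at most $k$} for $F$, where $k\ge0$ is an integer, if $e_cF_j\subseteq F_{j+k}$ for all $c$ and $j$. Two resolutions \emph{commute} if their members do.

\begin{mainthm}\label{thm:C}
Let $F$ be a filtration of a vector space $V$ of finite dimension $M\ge1$ over an infinite field. Suppose we are given $m$ pairwise commuting resolutions of $V$ whose reaches for $F$ are at most $k_1,\dots,k_m$. Then there is a filtration $E$ for which all of them have reach $0$, and a basis $b_1,\dots,b_M$ adapted to both $E$ and $F$, such that
\begin{equation}\label{eq:convex}
\frac1M\sum_{i=1}^M\psi\left(\deg_Eb_i-\deg_Fb_i\right)\le\E\,\psi(\eps_1k_1+\dots+\eps_mk_m)
\end{equation}
for every convex $\psi:\R\to\R$. Here $\eps_1,\dots,\eps_m$ are independent uniform signs.
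\end{mainthm}

Equality can occur for every choice of $k_1,\dots,k_m$ (Remark \ref{rem:sharpC}). The statement was suggested by Enflo's inequality for cubes \cite{E}, which holds in nonpositively curved spaces such as the Euclidean buildings of Bruhat and Tits \cite{BT}. It says that a random product of commuting isometries moves a point by at most a constant times the $\ell^2$ sum of the individual displacements. That geometric argument concerns second moments. Our proof uses an inequality between dimensions of intersections instead, and it controls every convex function. The use of degree filtrations on subsets of the cube to exploit a square root saving goes back to Smolensky \cite{S}.

\subsection{Notions of largeness}

In the terminology of \cite[Section 5]{AB}, the sets $S_\varphi$, with $\varphi$ of degree at most $d$ on $[r]$, are the $\mathrm{VIP}_{d,r}$ sets. (The definition there uses iterated differences; M\"obius inversion turns it into \eqref{eq:phi}.) A set meeting all of them is $\mathrm{VIP}^*_{d,r}$.

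\begin{cor}\label{cor:VIP}
In the setting of Theorem \ref{thm:B}, suppose $\mu(A)=\delta>0$, and let
\begin{equation}\label{eq:r}
r=\left\lceil d\sigma\sqrt{8\log(4/\delta)}\right\rceil.
\end{equation}
Then $\{g\in G:\mu(A\cap T^{-g}A)>2^{-r-1}\delta\}$ is a $\mathrm{VIP}^*_{d,r}$ set.
\end{cor}

No exceptional set appears, and $r$ does not depend on $G$. For rings of integers, it is therefore the same in all number fields. By averaging we also obtain a square root version of Warning's bound.

\begin{cor}\label{cor:Warning}
Let $Q$ and $\Phi$ be as in Theorem \ref{thm:CW}, with $k,d,m\ge1$. Let $U\subseteq\F_p^m$ satisfy $\Prob_x(Q(x)\in U)=\delta>0$. Then
\[ \Prob_{x,y}\big(Q(x)\in U\text{ and }Q(x+\Phi(y))\in U\big)\ge\frac\delta4\cdot2^{-(p-1)dk\sqrt{8m\log(4/\delta)}}. \]
\end{cor}

The lower bound supplied by Theorem \ref{thm:CW} is $\delta p^{-dkm}$.

\subsection{Combinatorial applications}

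Identify subsets of $[n]^d$ with points of $\F_2^{[n]^d}$. Call a family of such subsets a \emph{code} if no two of its members have symmetric difference $\gamma^d$ with $\es\ne\gamma\subseteq[n]$. The model case of Conjecture \ref{conj} asserts that codes have density $o(1)$.

\begin{cor}\label{cor:codes}
Suppose that membership in a family $\mathcal A$ depends only on $m\ge1$ polynomials of degree at most $k\ge1$ over $\F_2$, and put $\eta=\exp(-n^2/8d^2k^2m)$. Then every code $\mathcal C$ satisfies
\[ \mu(\mathcal C\cap\mathcal A)\le\tfrac12\mu(\mathcal A)+\eta. \]
In particular, if $\mathcal A$ is itself a code, then $\mu(\mathcal A)\le2\eta$.
\end{cor}

As an illustration, fix a finite pattern, and choose $o(n^2)$ pairs of points of $[n]$. For each chosen pair, record the parity of the number of copies of the pattern through it. Then any positive density property of this list of parities contains two sets that differ by some $\gamma^d$, once $n$ is large.

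Since Theorem \ref{thm:A} tolerates small errors, it also applies to families that are only approximately polynomial. Recall that an $\mathrm{AC}^0[\oplus]$ circuit has bounded depth and is built from negations and from AND, OR and parity gates of unbounded fan-in.

\begin{cor}\label{cor:circuits}
For all $d,h\in\N$ and $0<\eps<1$ there is $c>0$ such that the following holds for large $n$. Suppose that membership in a code is an arbitrary function of the outputs of at most $n^{2-\eps}$ circuits of class $\mathrm{AC}^0[\oplus]$, of depth at most $h$ and total size at most $2^{n^{\eps/4h}}$. Then the code has density at most $\exp(-n^c)$.
\end{cor}

\subsection{Outline of the paper}

Section \ref{sec:prelim} records the elementary facts we need. Theorem \ref{thm:C} is proved in Section \ref{sec:filtrations}, and the recurrence statements are derived from it in Section \ref{sec:recurrence}. Section \ref{sec:refinements} treats nonabelian groups and discusses the limits of the method.

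\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomial functions}

For an abelian group $G$, let $F_j(G)$ be the space of functions $G\to\overline{\F}_p$ of degree at most $j$, with $F_j(G)=0$ for $j<0$. For $j\ge0$, we have $u\in F_j(G)$ exactly when $\Delta_hu\in F_{j-1}(G)$ for all $h$.

\begin{lem}\label{lem:degree}
\begin{enumerate}[(i)]
\item If $u\in F_i(G)$ and $v\in F_j(G)$, then $uv\in F_{i+j}(G)$.
\item If $q>j$ is a power of $p$, then every $u\in F_j(G)$ is invariant under translation by $qG$.
\item If $G$ is a finite $p$-group, then every function on $G$ has finite degree.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows by induction on $i+j$ from
\[ \Delta_h(uv)=(\Delta_hu)v+u(\Delta_hv)+(\Delta_hu)(\Delta_hv). \]
In characteristic $p$ we have $\Delta_h^q=(T^h-1)^q=\Delta_{qh}$, which gives (ii). In (iii), the same identity shows that the finitely many commuting operators $\Delta_h$ are nilpotent. Hence all sufficiently long products of them vanish.
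\end{proof}

\begin{lem}\label{lem:drop}
If $\varphi$ has degree at most $d$ on $[n]$, then the operator $P$ in \eqref{eq:P} maps $F_j(G)$ into $F_{j-\lceil n/d\rceil}(G)$ for every $j$.
\end{lem}

\begin{proof}
Let $\mathcal H$ range over all families of nonempty subsets of $[n]$ of size at most $d$. By \eqref{eq:phi},
\[ T^{\varphi(\alpha)}=\prod_{\beta\subseteq\alpha,\ 1\le|\beta|\le d}(1+\Delta_{h_\beta})=\sum_{\bigcup\mathcal H\subseteq\alpha}\ \prod_{\beta\in\mathcal H}\Delta_{h_\beta}. \]
The sum of $(-1)^{|\alpha|}$ over all $\alpha\supseteq\bigcup\mathcal H$ is zero unless $\bigcup\mathcal H=[n]$. Therefore
\[ P=(-1)^n\sum_{\bigcup\mathcal H=[n]}\ \prod_{\beta\in\mathcal H}\Delta_{h_\beta}. \]
A family that covers $[n]$ has at least $\lceil n/d\rceil$ members, and each factor lowers the degree by at least one.
\end{proof}

\subsection{Pairs of filtrations}

The following standard fact is a form of the Bruhat decomposition.

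\begin{lem}\label{lem:basis}
Any two filtrations $E,F$ of a finite-dimensional space have a common adapted basis.
\end{lem}

\begin{proof}
Put $W_{a,b}=F_a\cap E_b$, and choose a complement $C_{a,b}$ of $W_{a-1,b}+W_{a,b-1}$ in $W_{a,b}$. By induction, the spaces $C_{a',b'}$ with $a'\le a$ and $b'\le b$ span $W_{a,b}$. Moreover,
\[ \dim C_{a,b}=\dim W_{a,b}-\dim W_{a-1,b}-\dim W_{a,b-1}+\dim W_{a-1,b-1}. \]
So their dimensions add up to $\dim W_{a,b}$, and their sum is direct. The union of bases of the spaces $C_{a,b}$ is the required basis.
\end{proof}

In an adapted basis, the degree of a nonzero vector is the largest degree of a basis vector occurring in it. For $t\in\Z$, define
\[ c_{F,E}(t)=\sum_{a\in\Z}\big(\dim F_a-\dim(F_a\cap E_{a+t})\big). \]
Only finitely many terms are nonzero. Given a common adapted basis $(b_i)$, the term with index $a$ counts those $i$ for which $\deg_Fb_i\le a<\deg_Eb_i-t$. Writing $x_+=\max(x,0)$, we obtain
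\begin{equation}\label{eq:c}
c_{F,E}(t)=\sum_i\left(\deg_Eb_i-\deg_Fb_i-t\right)_+.
\end{equation}

\subsection{Matchings}

Let $G$ be finite, and let $S,A\subseteq G$. The \emph{deficiency} $\df_S(A)$ is the least value of $\mu(A\setminus A_0)$ over all $A_0\subseteq A$ that admit an injection $\tau:A_0\to A$ with $\tau(x)-x\in S$ for all $x\in A_0$.

\begin{lem}\label{lem:def}
\begin{enumerate}[(i)]
\item $\sum_{s\in S}\mu(A\cap(A-s))\ge\mu(A)-\df_S(A)$.
\item If $(C-C)\cap S=\es$, then $2\mu(C\cap A)\le\mu(A)+\df_S(A)$.
\item $\df_S(A')\le\df_S(A)+\mu(A\triangle A')$ for every $A'\subseteq G$.
\end{enumerate}
\end{lem}

\begin{proof}
Take an optimal pair $(A_0,\tau)$ for $A$. Each point of $A_0$ lies in some $A\cap(A-s)$, which proves (i). For (ii), note that $\tau$ maps $C\cap A_0$ injectively into $A\setminus C$.

For (iii), discard all pairs $(x,\tau(x))$ with an entry in $A\setminus A'$. Each point occurs in at most two pairs, so
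\[ \df_S(A')\le\mu(A')-\mu(A_0)+2\mu(A\setminus A')=\df_S(A)+\mu(A\triangle A'). \qedhere \]
\end{proof}

\section{Invariant filtrations}\label{sec:filtrations}

In this section $V$ is a finite-dimensional vector space over an infinite field.

\subsection{Initial subspaces}

Fix a resolution $e_0,\dots,e_r$. For a subspace $W\subseteq V$, put
\[ W^{(c)}=W\cap(e_cV\oplus\dots\oplus e_rV),\qquad \ini(W)=\bigoplus_{c=0}^re_cW^{(c)}. \]
The space $\ini(W)$ is invariant under every $e_c$. The kernel of $e_c$ on $W^{(c)}$ is $W^{(c+1)}$, where $W^{(r+1)}=0$. Consequently,
\begin{equation}\label{eq:dim}
\dim\ini(W)=\dim W.
\end{equation}
If an operator $R$ commutes with every $e_c$, then the definition gives
\begin{equation}\label{eq:functorial}
RW\subseteq W'\quad\Longrightarrow\quad R\,\ini(W)\subseteq\ini(W').
\end{equation}
Taking $R=1$, we see that $\ini$ turns a filtration into a filtration.

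For a nonzero scalar $\lambda$, let $s_\lambda=\sum_c\lambda^ce_c$. Its inverse is $s_{1/\lambda}$. The next lemma is the usual semicontinuity for the degeneration of $s_\lambda W$ to $\ini(W)$.

\begin{lem}\label{lem:generic}
Let $U,W\subseteq V$ be subspaces. For all but finitely many $\lambda\ne0$,
\[ \dim(U\cap s_\lambda W)\le\dim(U\cap\ini(W)). \]
\end{lem}

\begin{proof}
For each $c$, choose vectors of $W^{(c)}$ whose images under $e_c$ form a basis of $e_cW^{(c)}$. Together these vectors form a basis of $W$. To a vector $z$ chosen at level $c$, attach
\[ z(\lambda)=\sum_{c'\ge c}\lambda^{c'-c}e_{c'}z. \]
This is polynomial in $\lambda$. For $\lambda\ne0$ it equals $\lambda^{-c}s_\lambda z$, so the vectors $z(\lambda)$ form a basis of $s_\lambda W$. The vectors $z(0)$ form a basis of $\ini(W)$.

Form a matrix from a basis of $U$ and the vectors $z(\lambda)$. A minor that is nonzero at $\lambda=0$ has only finitely many roots. Hence $\dim(U+s_\lambda W)\ge\dim(U+\ini(W))$ with finitely many exceptions. The lemma follows from \eqref{eq:dim}.
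\end{proof}

\subsection{One resolution}

The key point is that passing to initial subspaces costs no more than one step of a symmetric random walk. The triangle inequality would only give a step in the worst direction.

\begin{prop}\label{prop:step}
Suppose that $e_0,\dots,e_r$ has reach at most $k$ for each of two filtrations $F$ and $E$. Let $E'_j=\ini(E_j)$. Then for every $t\in\Z$,
\[ c_{F,E'}(t)\le\tfrac12c_{F,E}(t-k)+\tfrac12c_{F,E}(t+k). \]
\end{prop}

\begin{proof}
There are only finitely many distinct pairs $(F_a,E_b)$, and the field is infinite. By Lemma \ref{lem:generic}, we can therefore choose $s=s_\lambda$ so that, for all $a,b$ and both signs,
\begin{equation}\label{eq:both}
\dim(F_a\cap s^{\pm1}E_b)\le\dim(F_a\cap E'_b).
\end{equation}
Both $s$ and $s^{-1}$ are linear combinations of the $e_c$. So each of them maps $F_j$ into $F_{j+k}$ and $E_j$ into $E_{j+k}$.

Fix $a,b\in\Z$, and consider
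\[ Y=F_a\cap E_{b-k},\qquad Y'=s(F_{a-k}\cap E_b). \]
Since $s^{-1}E_{b-k}\subseteq E_b$, we have $Y\subseteq F_a\cap sE_b$. Since $sF_{a-k}\subseteq F_a$, we also have $Y'\subseteq F_a\cap sE_b$. Furthermore,
\[ Y\cap Y'\subseteq E_{b-k}\cap sF_{a-k}=s\left(F_{a-k}\cap s^{-1}E_{b-k}\right). \]
Now combine the identity $\dim Y+\dim Y'=\dim(Y+Y')+\dim(Y\cap Y')$ with \eqref{eq:both}. This gives
\[ \dim(F_a\cap E_{b-k})+\dim(F_{a-k}\cap E_b)\le\dim(F_a\cap E'_b)+\dim(F_{a-k}\cap E'_{b-k}). \]
Set $b=a+t$, subtract each side from $\dim F_a+\dim F_{a-k}$, and sum over $a\in\Z$. The result is
\[ c_{F,E}(t-k)+c_{F,E}(t+k)\ge2c_{F,E'}(t). \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

Put $E^0=F$. For $1\le l\le m$, let $E^l$ be obtained from $E^{l-1}$ by taking initial subspaces with respect to the $l$th resolution.

The resolutions commute, so \eqref{eq:functorial} shows that no step increases the reach of any of them. Also, the $l$th resolution has reach $0$ for $E^l$. It follows that all of them have reach $0$ for $E=E^m$. It also follows that the $l$th resolution has reach at most $k_l$ for both $F$ and $E^{l-1}$. Thus Proposition \ref{prop:step} applies at every step.

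Let $Z=\eps_1k_1+\dots+\eps_mk_m$. By \eqref{eq:c}, we have $c_{F,F}(t)=M(-t)_+$. Applying the proposition $m$ times yields
\[ c_{F,E}(t)\le\E\,c_{F,F}(t-Z)=M\,\E(Z-t)_+. \]
Choose a common adapted basis $(b_i)$ by Lemma \ref{lem:basis}. Let $\xi$ be the random variable $\deg_Eb_i-\deg_Fb_i$, with $i$ uniform in $[M]$. In view of \eqref{eq:c}, we have shown that
\[ \E(\xi-t)_+\le\E(Z-t)_+\qquad(t\in\Z). \]
By \eqref{eq:dim}, $\dim E_j=\dim F_j$ for all $j$, and so $\E\xi=0=\E Z$.

Both $\xi$ and $Z$ take values in a finite interval of integers. On such an interval, a convex function is the sum of an affine function and a nonnegative combination of the functions $(x-t)_+$ with $t\in\Z$. This proves \eqref{eq:convex}. \qed

\begin{rem}\label{rem:sharpC}
Let $V$ be the space of functions on $\{0,1\}^m$. Give the monomial $\prod_{l\in I}x_l$ the degree $\sum_{l\in I}k_l$, and use multiplication by $1-x_l$ and $x_l$ as the $l$th resolution. The products $\prod_{l\in I}(1-x_l)$ are then adapted to $F$ and to the filtration $E$ constructed above. Their degrees are $\sum_{l\in I}k_l$ and $\sum_{l\notin I}k_l$, respectively. So equality holds in \eqref{eq:convex} for this $E$.
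\end{rem}

\section{Recurrence}\label{sec:recurrence}

\subsection{Proof of Theorem \ref{thm:A}}

By Lemma \ref{lem:drop}, Theorem \ref{thm:A} is the case $S=S_\varphi$, $D=\lceil n/d\rceil$ of the following statement.

\begin{thm}\label{thm:general}
Let $G$ be a finite abelian $p$-group, let $S\subseteq G$, and let $D\in\N$. Suppose that some operator
\[ P=1+\sum_{s\in S}w(s)T^s,\qquad w(s)\in\overline{\F}_p, \]
maps $F_j(G)$ into $F_{j-D}(G)$ for all $j$. Then every $A\subseteq G$ of complexity at most $\sigma$ satisfies
\[ \df_S(A)\le2\exp\left(-\frac{D^2}{8\sigma^2}\right). \]
\end{thm}

\begin{proof}
Let $V$ be the space of all functions $G\to\overline{\F}_p$. By Lemma \ref{lem:degree}(iii), the spaces $F_j=F_j(G)$ form a filtration of $V$. Take partitions of degrees at most $k_1,\dots,k_m$ as in Definition \ref{def:complexity}. Multiplication by the indicators of the cells of the $l$th partition is a resolution of $V$, and it has reach at most $k_l$ by Lemma \ref{lem:degree}(i). These resolutions commute. Let $E$ and $(b_i)$ be given by Theorem \ref{thm:C}, and put $\xi_i=\deg_Eb_i-\deg_Fb_i$.

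Multiplication by $\ind_A$, which we denote by $\Pi$, is a sum of products of members of the resolutions. Hence
\begin{equation}\label{eq:Pi}
\Pi E_j\subseteq E_j\qquad\text{for all }j.
\end{equation}

Apply \eqref{eq:convex} to $\psi(x)=e^{\pm\theta x}$, and use $\cosh x\le e^{x^2/2}$. This shows that the average of $e^{\pm\theta\xi_i}$ is at most $e^{\theta^2\sigma^2/2}$. With $\theta=D/2\sigma^2$, Markov's inequality gives
\begin{equation}\label{eq:tail}
\#\{i:|\xi_i|\ge D/2\}\le2|G|\exp(-D^2/8\sigma^2).
\end{equation}
Let $V_1$ be spanned by the $b_i$ with $\xi_i>-D/2$, and let $V_2$ be spanned by those with $\xi_i<D/2$. Since the basis is adapted to both filtrations,
\begin{align}
\deg_Fu&<\deg_Eu+D/2&&(0\ne u\in V_1),\label{eq:V1}\\
\deg_Ev&<\deg_Fv+D/2&&(0\ne v\in V_2).\label{eq:V2}
\end{align}

Consider the space $K=\{u\in\Pi V:\Pi Pu=u\}$. Suppose that some nonzero $u\in K$ has $u\in V_1$ and $Pu\in V_2$. Then $Pu\ne0$. Using in turn \eqref{eq:Pi}, \eqref{eq:V2}, the hypothesis on $P$, and \eqref{eq:V1}, we find
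\[ \deg_Eu=\deg_E\Pi Pu\le\deg_EPu<\deg_FPu+\frac D2\le\deg_Fu-\frac D2<\deg_Eu, \]
which is impossible. So $u\mapsto(u+V_1,\,Pu+V_2)$ embeds $K$ in $V/V_1\oplus V/V_2$. By \eqref{eq:tail},
\[ \dim K\le2|G|\exp(-D^2/8\sigma^2). \]

Finally, regard $\Pi(P-1)$ as an operator on $\Pi V$, that is, as a matrix with rows and columns indexed by $A$. Its kernel is $K$, and its $(x,y)$ entry vanishes unless $y-x\in S$. It has a nonzero minor of order $|A|-\dim K$. Any nonzero term in the permutation expansion of this minor gives an injection $\tau$ from its set of rows $A_0$ into $A$ with $\tau(x)-x\in S$. Therefore $\df_S(A)\le\dim K/|G|$.
\end{proof}

\begin{rem}
In the Chevalley--Warning range $k_1+\dots+k_m<D$, the operator $\Pi P$ strictly lowers degrees, and so $K=0$. In that range $\tau$ can be taken to be a permutation of $A$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:B}}

Take measurable partitions of degrees at most $k_1,\dots,k_m$ that witness the complexity of $A$. As $G$ is countable, we may discard an invariant null set and assume that the defining identities hold everywhere.

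Let $G'$ be the subgroup generated by the elements $h_\beta$ in \eqref{eq:phi}, and let $q$ be a power of $p$ larger than every $k_l$. Then $H=G'/qG'$ is a finite abelian $p$-group. Write $\mu_H$ for its normalized counting measure and $\bar\varphi$ for the image of $\varphi$ in $H$.

Fix $x\in X$. If $B$ is a cell of the $l$th partition, then $g\mapsto\ind_B(T^gx)$ has degree at most $k_l$ on $G'$. By Lemma \ref{lem:degree}(ii), it descends to $H$. Thus $A_x=\{h\in H:T^hx\in A\}$ is well defined and has complexity at most $\sigma$. Theorem \ref{thm:A} and Lemma \ref{lem:def}(i) give
\[ \sum_{\alpha\ne\es}\mu_H\big(A_x\cap(A_x-\bar\varphi(\alpha))\big)\ge\mu_H(A_x)-2\exp\left(-\frac{n^2}{8d^2\sigma^2}\right). \]
Integrate over $x$. Since $T$ preserves $\mu$, the term with index $\alpha$ integrates to $\mu(A\cap T^{-\varphi(\alpha)}A)$, and $\mu_H(A_x)$ integrates to $\mu(A)$. \qed

\subsection{Proofs of the corollaries}

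\begin{proof}[Proof of Corollary \ref{cor:VIP}]
For $n=r$, the right-hand side in Theorem \ref{thm:B} is at least $\delta/2$. The sum on the left has fewer than $2^r$ terms.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Warning}]
The set $A=Q^{-1}(U)$ has complexity at most $\sigma=(p-1)k\sqrt m$. Define $r$ by \eqref{eq:r}. For any $y_1,\dots,y_r\in\F_p^n$, the mapping $\varphi(\alpha)=\Phi(\sum_{i\in\alpha}y_i)$ has degree at most $d$. So Theorem \ref{thm:B} gives
\[ \sum_{\es\ne\alpha\subseteq[r]}\mu\big(A\cap(A-\varphi(\alpha))\big)\ge\delta/2. \]
Average this over independent uniform $y_1,\dots,y_r$. Each sum $\sum_{i\in\alpha}y_i$ is uniformly distributed, so the probability in question is at least $2^{-r-1}\delta$. The stated bound follows from \eqref{eq:r}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:codes}]
Let $h_\beta$ be the indicator of the tuples in $[n]^d$ whose set of entries is exactly $\beta$. Then \eqref{eq:phi} gives $\varphi(\gamma)=\ind_{\gamma^d}$. The family $\mathcal A$ has complexity at most $k\sqrt m$, so $\df_{S_\varphi}(\mathcal A)\le2\eta$ by Theorem \ref{thm:A}. Now apply Lemma \ref{lem:def}(ii).
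\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:circuits}]
We use Razborov's approximation lemma \cite{R}: for every $\ell\in\N$, an $\mathrm{AC}^0[\oplus]$ circuit of depth $h$ and size $s$ agrees with a polynomial over $\F_2$ of degree at most $\ell^h$ outside a set of density at most $s2^{-\ell}$.

Take $\ell=\lceil2n^{\eps/4h}\rceil$, and replace each circuit by its polynomial. This turns the code $\mathcal C$ into a family $\mathcal A$ with $\mu(\mathcal A\triangle\mathcal C)\le2^{-n^{\eps/4h}}$. The complexity of $\mathcal A$ is at most $\ell^hn^{1-\eps/2}=O_h(n^{1-\eps/4})$. With $\varphi$ as in the previous proof, we have $\df_{S_\varphi}(\mathcal C)=\mu(\mathcal C)$. Hence Lemma \ref{lem:def}(iii) and Theorem \ref{thm:A} give
\[ \mu(\mathcal C)\le2^{-n^{\eps/4h}}+2\exp\left(-c'n^{\eps/2}\right) \]
for some $c'=c'(d,h)>0$.
\end{proof}

\section{Refinements}\label{sec:refinements}

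\subsection{Nilpotent groups}

Let $G$ be any finite $p$-group, written multiplicatively. Put $T^hu(x)=u(xh)$, so that $T^hT^{h'}=T^{hh'}$, and define degree and complexity through $\Delta_h=T^h-1$ as before. In place of \eqref{eq:phi}, consider ordered products
\begin{equation}\label{eq:nilphi}
\varphi(\alpha)=\prod_{l:\ \beta_l\subseteq\alpha}h_l.
\end{equation}
Here $h_1,h_2,\dots$ is a finite list in $G$, and each $\beta_l\subseteq[n]$ has between $1$ and $d$ elements.

\begin{thm}\label{thm:nil}
Theorem \ref{thm:A} holds for every finite $p$-group and every mapping \eqref{eq:nilphi}, with $x^{-1}\tau(x)$ in place of $\tau(x)-x$.
\end{thm}

\begin{proof}
The proof of Lemma \ref{lem:degree}(i) is unchanged. Lemma \ref{lem:degree}(iii) is the standard fact that the augmentation ideal of a finite $p$-group is nilpotent in characteristic $p$ (see \cite{J}). In Lemma \ref{lem:drop}, expand the ordered product $\prod_{\beta_l\subseteq\alpha}(1+\Delta_{h_l})$. As before, only those subproducts whose sets $\beta_l$ cover $[n]$ survive. The proof of Theorem \ref{thm:general} makes no further use of the group law.
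\end{proof}

The following consequence applies to arbitrary sets.

\begin{cor}
Let $G\le\mathrm{GL}_m(\F_p)$ act on row vectors. Suppose that every product of $k+1$ matrices $g-1$, with $g\in G$, is zero, where $k\ge1$. Let $\nu$ be a $G$-invariant probability measure on $\F_p^m$. For every $A\subseteq\F_p^m$ and every mapping \eqref{eq:nilphi},
\[ \sum_{\alpha\ne\es}\nu\left(A\cap A\varphi(\alpha)^{-1}\right)\ge\nu(A)-2\exp\left(-\frac{n^2}{8d^2(p-1)^2k^2m}\right). \]
\end{cor}

\begin{proof}
The group $G$ consists of unipotent matrices, so it is a $p$-group. For fixed $v$, an iterated difference of $g\mapsto vg$ has the form $vg(h_1-1)\cdots(h_j-1)$. So the coordinates of this map have degree at most $k$, and $\{g:vg\in A\}$ has complexity at most $(p-1)k\sqrt m$. Apply Theorem \ref{thm:nil} to this set, count pairs as in Lemma \ref{lem:def}(i), and integrate over $v$.
\end{proof}

\subsection{Limits of the method}

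Theorem \ref{thm:general} is optimal up to the constant in the exponent. The example is the Hamming ball construction familiar from the work of K\v r\'\i\v z \cite{K} and Ruzsa \cite{Ru}.

Let $G=\F_2^N$, with standard basis $v_1,\dots,v_N$ and Hamming weight $|\cdot|$, and put $v=v_1+\dots+v_N$. For $1\le D\le N$, let
\[ S=\{y:|y+v|<D\},\qquad A=\{x:|x|\le(N-D)/2\}. \]
Write $\Delta_I=\prod_{i\in I}\Delta_{v_i}$. Since $T^v=\sum_I\Delta_I$ and $T^vT^v=1$, the operator
\[ P=1-T^v\sum_{|I|<D}\Delta_I=T^v\sum_{|I|\ge D}\Delta_I \]
satisfies the hypothesis of Theorem \ref{thm:general}. The set $A$ has complexity at most $\sqrt N$, and $A-A$ misses $S$. If $D=\lceil t\sqrt N\rceil$ and $N\to\infty$, then $\df_S(A)=\mu(A)$ tends to the standard Gaussian tail at $t$. This tail is $\exp(-(\frac12+o(1))t^2)$ as $t\to\infty$.

The same example shows that the dependence on the degrees is correct. Take $t=1$ and $N=mL$, with $m\ge2$ and $L$ large, and split the coordinates into $m$ blocks of length $L$. Let $q$ be the power of $2$ in $[4\sqrt{L\log m},\,8\sqrt{L\log m})$. By Lucas's theorem, the weight of a block modulo $q$ defines a partition of degree less than $q$. By Hoeffding's inequality, these residues determine all the block weights outside a set of measure at most $2m^{-7}$. Lemma \ref{lem:def}(iii) then gives a set of deficiency at least $1/10$ that is determined by $m$ partitions of degree less than $q$, although
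\[ D\ge\frac{q\sqrt m}{8\sqrt{\log m}}. \]

The set $S$ in this example is not given as the image of a polynomial mapping, so the example does not contradict Conjecture \ref{conj}. It shows that a proof for unrestricted sets must use more about $\varphi$ than the loss of degree in Lemma \ref{lem:drop}.

\end{document}
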